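\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{stat}{Statement}[section]
\newtheorem{theorem}[stat]{Theorem}
\newtheorem{proposition}[stat]{Proposition}
\newtheorem{lemma}[stat]{Lemma}

\newcommand{\cqd}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\DD}{{\mathbb{D}^{1,2}}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\begin{titlepage}
\begin{center}
{\Large\bf Malliavin differentiability for the stochastic wave equation in high dimensions: a short proof}
\bigskip

Claude. Autonomous unpublished manuscript
\end{center}
\vskip 1.5cm

\noindent{\bf Abstract} Sanz-Sol\'e and S\"u\ss{} showed that the random field solutions constructed by Conus and Dalang, which include that of the non-linear stochastic wave equation in any spatial dimension, are Malliavin differentiable, and that their derivatives solve the linearized equation. We give a short proof of this theorem. Translations of the noise act isometrically on $\DD$, so the second moment estimate of Conus and Dalang holds in that Hilbert space just as it does in $L^2(\Omega)$. This single estimate yields differentiability, the equation for the derivative and, for additive noise, the existence of a density. The coefficients need only be Lipschitz continuous.

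\vskip 1cm
\noindent{\bf Keywords:} stochastic wave equation; Malliavin calculus; stationary random fields; stochastic convolutions; absolute continuity.
\smallskip

\noindent{\bf MSC 2020:} Primary: 60H15, 60H07; Secondary: 60H05, 60G10.
\end{titlepage}

\section{Introduction}
\label{s1}

This article concerns equations of the form
\begin{equation*}
Lu(t,x)=\sigma(u(t,x))\dot W(t,x)+b(u(t,x)),\qquad (t,x)\in\,]0,T]\times\Rd,
\end{equation*}
with zero initial data. The Gaussian noise $\dot W$ is white in time and homogeneous in space, and the guiding example is $L=\partial_t^2-\Delta$ with $d\ge4$. In terms of the fundamental solution $G$ of $L$ and the martingale measure $M$ of the noise, the equation reads
\begin{align}
\label{1.1}
u(t,x)&=\int_0^t\int_\Rd G(t-s,x-z)\sigma(u(s,z))M(ds,dz)\nonumber\\
&\quad+\int_0^t\int_\Rd G(t-s,x-z)b(u(s,z))\,dz\,ds.
\end{align}
Conus and Dalang \cite{CD} defined these integrals for distributions $G(t)$ that need not be measures, and solved \eqref{1.1} for Lipschitz coefficients.

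Our goal is a simpler proof of the main theorem of Sanz-Sol\'e and S\"u\ss{} \cite{SS}: if $\sigma$ and $b$ have bounded continuous derivatives, then $u(t,x)\in\DD$, and $Du$ solves the equation obtained by formally differentiating \eqref{1.1}. We also recover their result on densities for constant $\sigma$.

For non-negative $G$, such results go back to \cite{BP,MS,MMS,QS,NQ}, among others. The wave kernel in dimension $d\ge4$ is not a measure, and the available estimates are second moment bounds for spatially stationary integrands. Later work on this case includes \cite{SS2}, where densities are studied without Malliavin calculus, and \cite{E}, where that calculus is applied to approximations of the solution. The only proof of the theorem that we know of is the one in \cite{SS}. It extends the integrals of \cite{CD} to Hilbert spaces coordinate by coordinate, relates them to the Skorohod integral, and proves a separate commutation formula for each of them. It then solves a family of regularized equations, borrows their differentiability from the earlier theory, and passes to the limit using three Gronwall arguments. Finally, it introduces an equation with shifted noise in order to obtain stationarity of the derivative.

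We replace these steps by one observation. The estimate of \cite{CD} uses only that $z\mapsto\sigma(u(s,z))$ is a stationary curve in the Hilbert space $L^2(\Omega)$. Such a curve is an orbit of the translations of the noise, and these are also isometries of $\DD$. The construction can therefore be carried out \emph{inside} $\DD$. On that space $D$ is a bounded operator, so it commutes with Bochner integrals and with limits. No auxiliary equation is needed. The argument also bypasses the coordinatewise stationarity of $Du$ used in \cite{SS}, which fails in general (see the remark in Section \ref{s5}).

The other ingredients are known. The mollification and the spectral computation in Lemma \ref{l3.1} are those of \cite{CD}. Equivariance under translations is the property ``$S$'' of \cite{D}; for its formulation through shifts of the noise, see \cite[Lemma 7.1]{CKNP}. Bounding Picard iterates in $\DD$ is a classical device \cite[Section 2.2]{N}, and it is phrased in terms of the fixed point map in \cite{MQ}. For the density, we localize near the final time as in \cite{SS}.

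Section \ref{s2} sets out the assumptions and the textbook facts that we use. Section \ref{s3} defines the two integrals for stationary fields in a Hilbert space, and Section \ref{s4} differentiates them. The main theorem is stated and proved in Section \ref{s5}. Section \ref{s6} treats the density.

\section{Preliminaries}
\label{s2}

Hilbert spaces are real and separable, and $\widehat\varphi(\xi)=\int e^{-2\pi i\xi\cdot y}\varphi(y)dy$. We write $\cS$ for the real Schwartz functions on $\Rd$ and $\cS'_r$ for the real distributions with rapid decrease. Fix an even, non-negative $\zeta\in\mathcal C_0^\infty(\Rd)$ with integral one. For $\Lambda\in\cS_r'$, let $\Lambda_n$ be the convolution of $\Lambda$ with $n^d\zeta(n\,\cdot)$. Then $\widehat\Lambda$ is a continuous function, $\Lambda_n\in\cS$, and
\begin{equation}
\label{2.1}
|\widehat\Lambda_n|\le|\widehat\Lambda|,\qquad \widehat\Lambda_n\to\widehat\Lambda\quad\text{pointwise}
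\end{equation}
(see \cite[Chapter VII]{Sch}). The symbols ``$\cdot$'' and ``$\ast$'' in an argument stand for time and space.

\medskip
\noindent{\it The noise.} Let $\Gamma$ be a non-negative, non-negative definite tempered measure on $\Rd$. It is the Fourier transform of a symmetric, non-negative tempered measure $\mu$. Let $\cH$ be the completion of $\cS$ for the norm $\|\widehat\varphi\|_{L^2(\mu)}$. The Fourier transform identifies $\cH$ with the set of $f\in L^2(\mu;\mathbb C)$ such that $f(-\xi)=\overline{f(\xi)}$. Likewise, for a Hilbert space $\cK$ with complexification $\cK_{\mathbb C}$, we identify $\cH\otimes\cK$ with the set of $f\in L^2(\mu;\cK_{\mathbb C})$ having this symmetry.

The noise is an isonormal process $W$ on $\cH_T=L^2([0,T];\cH)$, and $M_t(A)=W(1_{[0,t]}1_A)$. Its completed filtration is $(\cF_t)$, and $L^2(\Omega)=L^2(\Omega,\cF_T,\Pb)$. If $\cA$ is a Hilbert space and $g\in L^2([0,T];\cH\otimes L^2(\Omega;\cA))$ is adapted, its It\^o integral $g\cdot W\in L^2(\Omega;\cA)$ has the same norm as $g$.

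\medskip
\noindent{\it The kernel.} For $\Lambda\in\cS_r'$ and $m\in\{\mu,\delta_0\}$, put
\[
N_m(\Lambda)=\sup_{\eta\in\Rd}\int_\Rd|\widehat\Lambda(\xi+\eta)|^2m(d\xi).
\]
This is finite for $\varphi\in\cS$, since $N_\mu(\varphi)\le\int|\int\varphi(y)\varphi(y-z)dy|\,\Gamma(dz)$. Set $J_1(s)=N_\mu(G(s))$ and $J_2(s)=N_{\delta_0}(G(s))$. The following hypotheses, which are those of \cite[Theorem 6.1]{SS}, are in force throughout.

\begin{description}
\item[(A1)] $G(s)\in\cS_r'$ for all $s$, the function $(s,\xi)\mapsto\widehat G(s)(\xi)$ is measurable, and $J_1,J_2\in L^1([0,T])$.
\item[(A2)] At least one of the following holds.

(i) Whenever $\phi\in\mathcal C_0^\infty(\Rd)$ is a probability density supported in the unit ball and $0\le a\le a'\le T$, we have $\int_a^{a'}G(s)*\phi\,ds\in\cS$ and $\int_a^{a'}\|G(s)*\phi\|_{L^1}ds<\infty$.

(ii) For both $m=\mu$ and $m=\delta_0$,
\[
\lim_{h\downarrow0}\int_0^T\sup_{\eta}\int_\Rd\sup_{s<r<s+h}|\widehat G(r)(\xi+\eta)-\widehat G(s)(\xi+\eta)|^2m(d\xi)\,ds=0.
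\]
\end{description}
Under these hypotheses, and for Lipschitz $\sigma$ and $b$, the Picard iterates of \eqref{1.1} started from $0$ converge in $L^2(\Omega)$ at each point to a solution $u$ \cite[Theorem 4.2]{CD}. This is the solution we study. We need {\bf(A2)} only so that the integrals of \cite{CD} are defined.

\medskip
\noindent{\it Malliavin calculus.} The Hilbert space $\DD$ has the norm $\|Y\|_{1,2}^2=\|Y\|^2_{L^2(\Omega)}+\|DY\|^2_{L^2(\Omega;\cH_T)}$. We use four standard facts; the references are to \cite{N}.

\begin{description}
\item[(M1)] If $f$ is $\ell$-Lipschitz and $Y\in\DD$, then $f(Y)\in\DD$ and $Df(Y)=R\,DY$ for a random variable $R$ with $|R|\le\ell$. If $f\in\mathcal C^1$, one can take $R=f'(Y)$ (Propositions 1.2.3 and 1.2.4).
\item[(M2)] Closed balls of $\DD$ are weakly compact, hence closed in $L^2(\Omega)$ (cf.\ Lemma 1.2.3). They generate the Borel sets of $\DD$, so a $\DD$-valued map that is measurable into $L^2(\Omega)$ is measurable into $\DD$.
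\item[(M3)] If $Y\in\DD$ is $\cF_r$-measurable, then $DY$ is $\cF_r$-measurable and vanishes on $]r,T]$ (Proposition 1.2.8).
\item[(M4)] If $g\in L^2([0,T];\cH\otimes\DD)$ is adapted, then $g\cdot W\in\DD$ and
\[
D(g\cdot W)=g+(Dg)\cdot W,\qquad\text{so that}\quad\|g\cdot W\|_{1,2}\le2\|g\|_{L^2([0,T];\cH\otimes\DD)}
\]
(Propositions 1.3.8 and 1.3.11). This is the product rule for elementary integrands $1_{]a,a']}h\otimes Y$, with $Y$ smooth and $\cF_a$-measurable, extended by density.
\end{description}

\noindent{\it Translations.} Let $\tau_x$ be the spatial translation by $x$ on $\cH$ and on $\cH_T$, that is, multiplication of the Fourier transform by $e^{-2\pi i\xi\cdot x}$. For a smooth random variable $Y=f(W(h_1),\dots,W(h_k))$, set
\[
U_xY=f(W(\tau_xh_1),\dots,W(\tau_xh_k)).
\]
Since $W\circ\tau_x$ and $W$ have the same law, $(U_x)$ extends to a group of isometries of $L^2(\Omega)$. It preserves $\cF_t$-measurability, and $U_xf(Y)=f(U_xY)$ for Lipschitz $f$. Let $V_x=\tau_x\otimes U_x$, an isometry of $L^2(\Omega;\cH_T)$. Then
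\begin{equation}
\label{2.2}
DU_xY=V_xDY,\qquad U_x(g\cdot W)=(V_xg)\cdot W.
\end{equation}
Both identities are immediate for smooth $Y$ and elementary $g$, and extend by density. By the first one, {\it $(U_x)$ is also a group of isometries of $\DD$}. It is strongly continuous on $L^2(\Omega)$ and on $\DD$, because $x\mapsto U_xY$ is continuous in $\DD$ for smooth $Y$.

\section{Integrals of stationary fields in a Hilbert space}
\label{s3}

A {\it stationary curve} in a Hilbert space $\cK$ is a continuous map $Z:\Rd\to\cK$ such that $\langle Z(y),Z(y')\rangle$ depends only on $y-y'$. By Bochner's theorem,
\[
\langle Z(y),Z(y')\rangle=\int_\Rd e^{2\pi i\eta\cdot(y'-y)}\nu(d\eta)
\]
for a measure $\nu$ of total mass $\|Z(0)\|^2$. For $\varphi\in\cS$, we define the product $\varphi Z$ through its Fourier transform, the Bochner integral
\begin{equation}
\label{3.1}
\xi\longmapsto\int_\Rd e^{-2\pi i\xi\cdot y}\varphi(y)Z(y)\,dy\in\cK_{\mathbb C}.
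\end{equation}

\begin{lemma}
\label{l3.1}
Let $Z$ be a stationary curve in $\cK$, and let $\Lambda\in\cS_r'$ satisfy $N_\mu(\Lambda)<\infty$. Then $\Lambda Z:=\lim_n\Lambda_nZ$ exists in $\cH\otimes\cK$, is linear in $\Lambda$ and agrees with \eqref{3.1} for $\Lambda\in\cS$. Moreover,
\begin{equation}
\label{3.2}
\|\Lambda Z\|^2=\int_\Rd\int_\Rd|\widehat\Lambda(\xi+\eta)|^2\mu(d\xi)\nu(d\eta)\le N_\mu(\Lambda)\|Z(0)\|^2.
\end{equation}
If $B:\cK\to\cK'$ is a bounded linear operator and the curve $BZ$ is stationary, then
\begin{equation}
\label{3.3}
(1\otimes B)(\Lambda Z)=\Lambda(BZ).
\end{equation}
\end{lemma}

\noindent{\it Proof.} By Fubini's theorem, the squared norm of the vector \eqref{3.1} is
\[
\iint e^{-2\pi i\xi\cdot(y-y')}\varphi(y)\varphi(y')\langle Z(y),Z(y')\rangle\,dy\,dy'=\int|\widehat\varphi(\xi+\eta)|^2\nu(d\eta).
\]
Integration against $\mu$ gives \eqref{3.2} for Schwartz functions. Apply this to $\Lambda_n-\Lambda_k$. By \eqref{2.1} and dominated convergence, $(\Lambda_nZ)$ is a Cauchy sequence, and its limit satisfies \eqref{3.2}. If $\Lambda\in\cS$, the same argument applied to $\Lambda_n-\Lambda$ identifies the limit with \eqref{3.1}. Finally, bounded operators commute with Bochner integrals, so \eqref{3.3} holds for each $\Lambda_n$, and hence in the limit. \cqd

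The lemma applies in particular with $\delta_0$ in place of $\mu$. In that case $\cH=\R$ and the product is a vector of $\cK$. We denote it by $[\Lambda,Z]$; thus $[\varphi,Z]=\int\varphi(y)Z(y)dy$ for $\varphi\in\cS$.

A {\it stationary field} in $\cK$ is a bounded measurable map $Z:[0,T]\times\Rd\to\cK$ such that each $Z(s,\ast)$ is a stationary curve. For such a field, set
\begin{align*}
\Phi^Z_{t,x}(s)&=1_{[0,t]}(s)\,G(t-s,x-\ast)Z(s,\ast)\in\cH\otimes\cK,\\
I_2Z(t,x)&=\int_0^t[G(t-s,x-\ast),Z(s,\ast)]\,ds\in\cK.
\end{align*}
The products are taken to be zero on the null set where $(J_1+J_2)(t-s)=\infty$. They are jointly measurable in $(t,x,s)$, since $G_n(r,y)$ is measurable in $(r,y)$ by Fourier inversion. The Fourier transform of $G(r,x-\ast)$ has modulus $|\widehat G(r)|$, so \eqref{3.2} gives
\begin{align}
\int_0^T\|\Phi^Z_{t,x}(s)\|^2ds&\le\int_0^tJ_1(t-s)\|Z(s,0)\|^2ds,\label{3.4}\\
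\|I_2Z(t,x)\|&\le\int_0^tJ_2(t-s)^{1/2}\|Z(s,0)\|\,ds.\label{3.5}
\end{align}
If $\cK=L^2(\Omega;\cA)$ and $Z$ is adapted, then so is $\Phi^Z_{t,x}$, and we put
\[
I_1Z(t,x)=\Phi^Z_{t,x}\cdot W.
\]
The next lemma only reconciles this notation with \cite{CD}.

\begin{lemma}
\label{l3.2}
Let $Z$ be a real predictable process which is a stationary field in $L^2(\Omega)$. Then $I_1Z(t,x)$ and $I_2Z(t,x)$ equal the integrals of \cite{CD},
\[
\int_0^t\int_\Rd G(t-s,x-z)Z(s,z)M(ds,dz),\quad \int_0^t\int_\Rd G(t-s,x-z)Z(s,z)\,dz\,ds.
\]
\end{lemma}

\noindent{\it Proof.} Let $\Lambda(s)=G(t-s,x-\ast)$, and let $\nu_s$ be the measure attached to $Z(s,\ast)$. In \cite[Theorem 3.1]{CD}, the first integral is constructed as the $L^2(\Omega)$-limit of the Walsh integrals $\iint\varphi_kZ\,dM$, where $\varphi_k:[0,t]\to\cS$ are step functions with
\[
\int_0^t\iint|\widehat\varphi_k(s)-\widehat\Lambda(s)|^2(\xi+\eta)\,\mu(d\xi)\nu_s(d\eta)\,ds\longrightarrow0.
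\]
These Walsh integrals equal $(\varphi_kZ)\cdot W$, because the two notions of integral agree on elementary processes \cite[Proposition 2.6(a) and Remark 2.2]{DQ}. By \eqref{3.2}, the last display says that $\varphi_kZ\to\Phi^Z_{t,x}$ in $L^2(\Omega;\cH_T)$. The It\^o isometry gives the claim. The second integral is constructed in \cite[Proposition 3.4]{CD} in the same way, with $\delta_0$ for $\mu$ and Lebesgue integrals for Walsh integrals. Here the claim follows from \eqref{3.2} and the Cauchy--Schwarz inequality in $s$. \cqd

We use the integral notation of Lemma \ref{l3.2} for $I_1Z$ and $I_2Z$ also when $Z$ is $\cA$-valued. By dominated convergence in \eqref{3.2}, they are the limits in $L^2(\Omega;\cA)$ of the same integrals with $G_n$ in place of $G$. Likewise, for real $Z$, $\Phi_{t,x}^Z$ is the limit of $G_n(t-\cdot,x-\ast)Z(\cdot,\ast)$ in $L^2(\Omega;\cH_T)$. As in \cite{SS}, we denote it by $G(t-\cdot,x-\ast)Z(\cdot,\ast)$.

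\section{Malliavin derivatives of the two integrals}
\label{s4}

From now on, $\cK$ is either $L^2(\Omega)$ or $\DD$. Let $\cE(\cK)$ be the set of fields
\[
Z(t,x)=U_xZ(t,0)
\]
for which $t\mapsto Z(t,0)\in\cK$ is bounded, measurable and adapted. For each $\lambda\ge0$, this is a Banach space with the norm
\[
\|Z\|_{\cK,\lambda}=\sup_{t\in[0,T]}e^{-\lambda t}\|Z(t,0)\|_\cK.
\]
Since $(U_x)$ is a strongly continuous group of isometries of $\cK$, every $Z\in\cE(\cK)$ is a stationary field in $\cK$. If $Z\in\cE(\DD)$, then $DZ(t,x)=V_xDZ(t,0)$ by \eqref{2.2}. Hence $DZ$ is a stationary field in $L^2(\Omega;\cH_T)$, and it is adapted by {\bf(M3)}. Put
\[
\kappa(\lambda)=2\Big(\int_0^Te^{-2\lambda r}J_1(r)\,dr\Big)^{1/2}+\int_0^Te^{-\lambda r}J_2(r)^{1/2}dr.
\]
By {\bf(A1)}, $\kappa(\lambda)\to0$ as $\lambda\to\infty$.

\begin{proposition}
\label{p4.1}
The operators $I_1$ and $I_2$ map $\cE(\cK)$ into itself, with norm at most $\kappa(\lambda)$. For $Z\in\cE(\DD)$,
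\begin{equation}
\label{4.1}
D\big(I_1Z(t,x)\big)=\Phi^Z_{t,x}+I_1(DZ)(t,x),\qquad D\big(I_2Z(t,x)\big)=I_2(DZ)(t,x).
\end{equation}
\end{proposition}

\noindent{\it Proof.} Let $Z\in\cE(\DD)$, and form $\Phi^Z_{t,x}$ and $I_2Z(t,x)$ in the Hilbert space $\DD$. Thus
\[
\Phi^Z_{t,x}\in L^2([0,T];\cH\otimes\DD),\qquad I_2Z(t,x)\in\DD.
\]
By \eqref{3.3}, with $B$ the inclusion of $\DD$ in $L^2(\Omega)$, these are the same objects as those formed in $L^2(\Omega)$. By \eqref{3.3} with $B=D$, their derivatives are $\Phi^{DZ}_{t,x}$ and $I_2(DZ)(t,x)$. Now {\bf(M4)} gives $I_1Z(t,x)\in\DD$ and completes the proof of \eqref{4.1}.

Next, let $Z\in\cE(\cK)$ for either choice of $\cK$. For $\varphi\in\cS$, a change of variable in \eqref{3.1} shows that
\[
(\tau_x\otimes U_x)\big(\varphi(-\ast)Z(s,\ast)\big)=\varphi(x-\ast)Z(s,\ast).
\]
Taking $\varphi=G_n(t-s)$ and letting $n\to\infty$, we get $V_x\Phi^Z_{t,0}=\Phi^Z_{t,x}$. Hence $U_xI_1Z(t,0)=I_1Z(t,x)$ by \eqref{2.2}. With $\delta_0$ for $\mu$, the same identity gives $U_xI_2Z(t,0)=I_2Z(t,x)$. Both integrals are adapted and measurable in $t$.

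It remains to bound their norms. Insert $\|Z(s,0)\|_\cK\le e^{\lambda s}\|Z\|_{\cK,\lambda}$ in \eqref{3.4} and \eqref{3.5}. For $I_1$, use the It\^o isometry if $\cK=L^2(\Omega)$, and {\bf(M4)} if $\cK=\DD$. This yields $\|I_jZ(t,0)\|_\cK\le e^{\lambda t}\kappa(\lambda)\|Z\|_{\cK,\lambda}$ for $j=1,2$. \cqd

\section{Malliavin differentiability of the solution}
\label{s5}

We can now prove \cite[Theorem 6.1]{SS}, in a form that also covers Lipschitz coefficients.

\begin{theorem}
\label{t5.1}
Assume {\bf(A1)} and {\bf(A2)}, and let $\sigma$ and $b$ be Lipschitz continuous. Then $u\in\cE(\DD)$. In particular, $u(t,x)\in\DD$ for every $(t,x)\in[0,T]\times\Rd$, with uniformly bounded norm. Moreover,
\begin{align}
\label{5.1}
Du(t,x)&=G(t-\cdot,x-\ast)\sigma(u(\cdot,\ast))\nonumber\\
&\quad+\int_0^t\int_\Rd G(t-s,x-z)D[\sigma(u(s,z))]M(ds,dz)\nonumber\\
&\quad+\int_0^t\int_\Rd G(t-s,x-z)D[b(u(s,z))]\,dz\,ds.
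\end{align}
If $\sigma$ and $b$ are also continuously differentiable, then in this equation $D[\sigma(u)]=\sigma'(u)Du$ and $D[b(u)]=b'(u)Du$.
\end{theorem}

\noindent{\it Proof.} Let $\ell$ be a Lipschitz constant for both coefficients. For $f\in\{\sigma,b\}$, composition with $f$ commutes with $U_x$. By {\bf(M1)} and {\bf(M2)}, it therefore maps $\cE(\cK)$ into itself, and
\[
\|f(Z)\|_{\cK,\lambda}\le|f(0)|+\ell\|Z\|_{\cK,\lambda}.
\]
On $\cE(L^2(\Omega))$ it is also $\ell$-Lipschitz. Choose $\lambda$ so that $4\ell\kappa(\lambda)\le1$, and set
\[
\Psi(Z)=I_1(\sigma(Z))+I_2(b(Z)),\qquad c=\kappa(\lambda)(|\sigma(0)|+|b(0)|).
\]
By Proposition \ref{p4.1}, $\Psi$ is a contraction of $\cE(L^2(\Omega))$, it preserves $\cE(\DD)$, and
\begin{equation}
\label{5.2}
\|\Psi(Z)\|_{\DD,\lambda}\le c+\tfrac12\|Z\|_{\DD,\lambda}.
\end{equation}
By Lemma \ref{l3.2} and induction, the fields $u_n=\Psi^n(0)$ are the Picard iterates of \eqref{1.1}. So $u$ is their limit in $\cE(L^2(\Omega))$, and $u=\Psi(u)$. By \eqref{5.2}, $\|u_n(t,0)\|_{1,2}\le2ce^{\lambda t}$ for all $n$ and $t$. By {\bf(M2)}, the same bound holds for $u(t,0)$, and $u\in\cE(\DD)$.

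It follows that $\sigma(u)$ and $b(u)$ belong to $\cE(\DD)$. Applying \eqref{4.1} to the two terms of $u=\Psi(u)$ gives \eqref{5.1}. The last assertion is {\bf(M1)}. \cqd

\noindent{\bf Remark}
\smallskip

\noindent In \cite{SS}, the $\cA$-valued integrals are defined coordinate by coordinate, assuming that each $\langle Z,a_k\rangle_\cA$ has stationary covariance, for an orthonormal basis $(a_k)$ of $\cA$. When a stationary field has this property, \eqref{3.3} with $B=\langle\cdot,a_k\rangle_\cA$ and Lemma \ref{l3.2} show that the two definitions agree.

The weaker notion of stationarity in Section \ref{s3} is, however, needed for \eqref{5.1}. Take the wave equation with $\sigma\equiv1$, $b(v)=v$ and a non-zero, absolutely continuous $\mu$ satisfying \eqref{6.2} below. Then $u(t,x)$ lies in the first Wiener chaos, so $h=Du(t,0)$ is deterministic and $Du(t,x)=\tau_xh$. For $t>0$ we have $h\ne0$, by Theorem \ref{t6.2}. The Riemann--Lebesgue lemma gives $\langle\tau_xh,a_k\rangle_{\cH_T}\to0$ as $|x|\to\infty$, so the squares of these coordinates cannot all be independent of $x$. Thus the coordinatewise stationarity asserted in \cite[Lemma 6.7]{SS} can fail in every basis. Theorem \ref{t5.1} shows that the equation for $Du$ stated there is nonetheless correct, its integrals being the limits of those with kernel $G_n$.

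\section{Existence of density}
\label{s6}

We now recover \cite[Theorems 7.1 and 7.2]{SS}. The conditions $\sigma\ne0$ and $\mu\ne0$ below are implicit there, and are clearly necessary.

\begin{theorem}
\label{t6.1}
Assume {\bf(A1)} and {\bf(A2)}, and suppose that
\[
\cJ(\delta):=\int_0^\delta\int_\Rd|\widehat G(s)(\xi)|^2\mu(d\xi)\,ds>0\qquad\text{for all }\delta\in\,]0,T].
\]
Let $\sigma$ be a non-zero constant and let $b$ be $\ell$-Lipschitz. Then the law of $u(t,x)$ is absolutely continuous for every $(t,x)\in\,]0,T]\times\Rd$.
\end{theorem}

\noindent{\it Proof.} By the Bouleau--Hirsch criterion \cite[Theorem 2.1.3]{N}, a variable in $\DD$ has a density if its derivative is almost surely non-zero. We must therefore show that the event $A=\{Du(t,x)=0\}$ is null.

Take $\delta\in\,]0,t[$ so small that $\varepsilon:=\ell\int_0^\delta J_2(r)^{1/2}dr\le\frac12$. Let $\Pi$ be multiplication by $1_{[t-\delta,t]}$ in $\cH_T$. It commutes with translations, so $X=\Pi Du$ and $Y=\Pi D[b(u)]$ are stationary fields in $L^2(\Omega;\cH_T)$. All norms below are taken in this space. By {\bf(M1)} and {\bf(M3)}, $\|Y(r,x)\|\le\ell\|X(r,x)\|$, and $X(r,x)=0$ for $r\le t-\delta$. The number $m=\sup_{r\le t}\|X(r,x)\|$ is finite and does not depend on $x$.

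Since $\sigma$ is constant, the stochastic integral in \eqref{5.1} vanishes and the first term is deterministic. Applying $\Pi$ and using \eqref{3.3}, we find, for $r\in[t-\delta,t]$,
\begin{equation}
\label{6.1}
X(r,x)=\Pi\Phi^\sigma_{r,x}+I_2Y(r,x).
\end{equation}
Here $\|\Pi\Phi^\sigma_{r,x}\|^2=\sigma^2\cJ(r-t+\delta)$ by \eqref{3.2}, and $\|I_2Y(r,x)\|\le\varepsilon m$ by \eqref{3.5}. Hence $m\le|\sigma|\cJ(\delta)^{1/2}+m/2$, that is, $m^2\le4\sigma^2\cJ(\delta)$.

On $A$, \eqref{6.1} gives $I_2Y(t,x)=-\Pi\Phi^\sigma_{t,x}$. Therefore
\[
\sigma^2\cJ(\delta)\,\Pb(A)\le\|I_2Y(t,x)\|^2\le4\varepsilon^2\sigma^2\cJ(\delta).
\]
So $\Pb(A)\le4\varepsilon^2$, which tends to $0$ with $\delta$. \cqd

For the wave operator, $\widehat G(s)(\xi)=\sin(2\pi s|\xi|)/(2\pi|\xi|)$.

\begin{theorem}
\label{t6.2}
Let $G$ be the fundamental solution of the wave equation in any dimension $d\ge1$, and assume that
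\begin{equation}
\label{6.2}
\sup_{\eta\in\Rd}\int_\Rd\frac{\mu(d\xi)}{1+|\xi+\eta|^2}<\infty.
\end{equation}
Then the conclusions of Theorem \ref{t5.1} hold for all Lipschitz $\sigma$ and $b$. If moreover $\mu\ne0$ and $\sigma$ is a non-zero constant, then $u(t,x)$ has a density for every $(t,x)\in\,]0,T]\times\Rd$.
\end{theorem}

\noindent{\it Proof.} On $[0,T]$ we have $|\widehat G(s)(\xi)|^2\le C(1+|\xi|^2)^{-1}$, so \eqref{6.2} implies {\bf(A1)}. Condition {\bf(A2)}(i) is verified in \cite[Theorem 5.1]{CD}. For each $\xi$, the function $s\mapsto\widehat G(s)(\xi)$ has only isolated zeros. By Tonelli's theorem, $\cJ(\delta)>0$ as soon as $\mu\ne0$. Theorems \ref{t5.1} and \ref{t6.1} now apply. \cqd

\end{document}
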